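\documentclass[a4paper,10pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Gradient estimates for the Trudinger equation]
{A short proof of the gradient estimates\\ for the Trudinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ogelein, Duzaar, Gianazza, Liao, and Scheven recently proved that
nonnegative weak solutions of $\partial_tu^{p-1}=\Delta_pu$, $p>1$, have a
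locally bounded and H\"older continuous spatial gradient, with bounds that
persist where $u$ vanishes. We give a short proof of both results. It rests on
a Harnack inequality in which the waiting time is traded for an arbitrarily
small remainder.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p>1$, let $\Omega\subset\R^N$ be open and bounded, and write
$\Omega_T:=\Omega\times(0,T]$. This note concerns nonnegative weak solutions of
Trudinger's equation
\begin{equation}\label{PDE}
 \partial_tu^{p-1}-\Div\big(|\nabla u|^{p-2}\nabla u\big)=0
 \quad\text{in }\Omega_T.
\end{equation}
As long as $u$ stays between two positive constants, \eqref{PDE} is an equation
of $p$-Laplace type, and its gradient theory is known. The difficulty is to
obtain estimates that survive as $\inf u/\sup u\to0$. It was overcome by
B\"ogelein, Duzaar, Gianazza, Liao, and Scheven~\cite{source}, whose two main
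results are as follows.

\begin{theorem}[Lipschitz estimate]\label{thm:Lipschitz}
Every nonnegative, locally bounded, local weak solution $u$ of \eqref{PDE}
satisfies $\nabla u\in L^\infty_{\rm loc}(\Omega_T,\R^N)$. If
$Q_{2R}(z_o)\Subset\Omega_T$, then, with $C=C(N,p)$,
\[
 \|\nabla u\|_{L^\infty(Q_R(z_o))}
 \le\frac CR\|u\|_{L^\infty(Q_{2R}(z_o))}.
\]
\end{theorem}

\begin{theorem}[Gradient H\"older estimate]\label{thm:holder}
The continuous representative of such a solution is differentiable in $x$
everywhere in $\Omega_T$, and $\nabla u$ vanishes wherever $u$ does. There are
$\alpha\in(0,1)$ and $C>1$, depending only on $N$ and $p$, such that
\[
 |\nabla u(x,t)-\nabla u(y,s)|
 \le\frac CR\|u\|_{L^\infty(Q_{2R}(z_o))}
 \bigg(\frac{|x-y|+|t-s|^{\frac1p}}R\bigg)^\alpha
\]
whenever $Q_{2R}(z_o)\Subset\Omega_T$ and $(x,t),(y,s)\in Q_R(z_o)$.
\end{theorem}

We deduce both theorems from three earlier facts: the H\"older continuity of
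$u$, the expansion of positivity, and the Schauder estimate for the parabolic
$p$-Laplace equation. All three are also used in \cite{source}, and none of them
gives any information on $\nabla u$ near $\{u=0\}$. The deduction takes about
two pages (Sections~\ref{sec:harnack}--\ref{sec:holder}). It involves no
differentiation of the equation, no approximation, and no barriers or
comparison principle.

\subsection{Previous regularity results}
Harnack's inequality for \eqref{PDE} goes back to Trudinger~\cite{Tr}; see also
Gianazza and Vespri~\cite{GV} and Kinnunen and Kuusi~\cite{KK}. H\"older
continuity is due to Kuusi, Laleoglu, Siljander, and Urbano~\cite{KSU,KLSU} for
nonnegative solutions, and to B\"ogelein, Duzaar, and Liao~\cite{BDL} for
solutions of either sign.

For solutions bounded away from zero, Lindqvist, Parviainen, and
Siltakoski~\cite{LPS} proved Lipschitz continuity in space, and the Schauder
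theory of \cite{memoir,Schauder} gives a H\"older continuous gradient. In both
cases the constants depend on the lower bound for $u$.

Closest to our method is the treatment in \cite{memoir} of
$\partial_tu^q=\Delta_pu$ for $p-1<q<\frac{N(p-1)}{(N-p)_+}$. There, a Harnack
inequality without waiting time makes $u$ comparable to $u(z)$ on a cylinder
around $z$, and the Schauder estimate is applied on that cylinder. For $q=p-1$
such an inequality is false, as the solutions $\exp(\lambda x_1+\lambda^pt)$
show when $\lambda\to\infty$. The proof in \cite{source} therefore takes another
route. It runs a Bernstein argument for a power of the solution to a regularized
equation, constructs smooth approximations, and uses an exponential barrier near
the last time at which $u$ vanishes.

\subsection{Ideas of the proof}
Our observation is that the missing Harnack inequality holds up to a remainder,
and that this is enough. For every $\eps\in(0,1)$ and all backward cylinders,
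\begin{equation}\label{eq:idea}
 \sup_{Q_r(z)}u\le C_\eps u(z)+\eps\sup_{Q_{4r}(z)}u.
\end{equation}
Indeed, by H\"older continuity a short step back in time changes $u$ by no more
than the last term, and this step provides the waiting time.

In \eqref{eq:idea} the ratio of the radii is fixed, while $\eps$ is free.
Iterating with $\eps=\frac1{16}$ for a solution with $0\le u\le1$ gives
\[
 \sup_{Q_r(z)}u\lesssim u(z)+r^2.
\]
Hence $u$ is comparable to $u(z)$ on a cylinder of radius
$\rho\approx\sqrt{u(z)}$. On this cylinder the theory for positive solutions
yields $|\nabla u|\lesssim u(z)/\rho\approx\rho$, and it bounds the
$\alpha$-H\"older seminorm of $\nabla u$ by
$u(z)/\rho^{1+\alpha}\approx\rho^{1-\alpha}$. Both bounds improve as $u(z)\to0$.

Several ingredients are borrowed. The reduction to the Schauder estimate is that
of \cite{memoir}. The chain of cubes in the proof of \eqref{eq:idea} is
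classical, and appears in qualitative form in \cite[Proposition~2.4]{source}.
Combining quadratic growth with rescaled interior estimates is a familiar device
from the obstacle problem~\cite{Ca}, and a distinction of two cases like the one
in Section~\ref{sec:holder} is made in \cite[Section~7]{source}.

In \cite{source} the Schauder estimate enters only the proof of
Theorem~\ref{thm:holder}. Our proof of Theorem~\ref{thm:Lipschitz} can do without
it as well. This is shown in Appendix~\ref{app}, on which the main text does not
depend.

\section{Notation and preliminaries}

For $z=(x,t)$, $\zeta=(y,s)$, and $r>0$ we set
\[
 Q_r(z):=B_r(x)\times(t-r^p,t],\qquad
 d(z,\zeta):=|x-y|+|t-s|^{\frac1p},
\]
and $K_r(x):=x+(-r,r)^N$. The origin is omitted from the notation. Since $p>1$,
we have $Q_r(z)\subset Q_{R+r}$ for $z\in Q_R$.

\begin{definition}
A nonnegative function
$u\in C(0,T;L^p_{\rm loc}(\Omega))\cap
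L^p_{\rm loc}(0,T;W^{1,p}_{\rm loc}(\Omega))$
is a local weak solution of \eqref{PDE} if
\[
 \iint_{\Omega_T}\big[u^{p-1}\partial_t\varphi
 -|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\big]\,\mathrm dx\,\mathrm dt=0
 \quad\text{for all }\varphi\in C_0^\infty(\Omega_T).
\]
\end{definition}

From now on, \emph{solution} means nonnegative, locally bounded, local weak
solution. If $u$ is a solution, so is
\begin{equation}\label{eq:scaling}
 (x,t)\mapsto M^{-1}u(x_o+rx,t_o+r^pt),\qquad M,r>0.
\end{equation}
In view of the next result, we identify solutions with their continuous
representatives.

\begin{proposition}[H\"older continuity, {\cite[Theorem~1.1]{BDL}}]
\label{prop:holder}
Solutions are continuous. There are $H>1$ and $\eta\in(0,1)$, depending only on
$N$ and $p$, such that every bounded solution in $Q_{2r}(z_o)$ satisfies
\[
 |u(z)-u(\zeta)|\le H\Big(\frac{d(z,\zeta)}r\Big)^\eta\sup_{Q_{2r}(z_o)}u
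 \quad\text{for }z,\zeta\in Q_r(z_o).
\]
\end{proposition}

The second fact is contained in the case $q=p-1$ of
\cite[\S1.3, Proposition~1.8]{memoir}; see also \cite[Proposition~B.1]{BDL}. The
version in \cite{memoir} does not require the solution to exist after the time
$s+\theta r^p$.

\begin{proposition}[Expansion of positivity]\label{prop:expansion}
There are $\theta>0$ and $\kappa\in(0,1)$, depending only on $N$ and $p$, with
the following property. Let $u$ be a solution in a cylinder containing
$K_{8r}(y)\times[s,s+\theta r^p]$. If $u(\cdot,s)\ge\ell>0$ in $K_r(y)$, then
$u(\cdot,s+\theta r^p)\ge\kappa\ell$ in $K_{2r}(y)$.
\end{proposition}

\begin{proposition}[Schauder estimate, {\cite[Theorem~1.1]{Schauder}}]
\label{prop:schauder}
Let $w$ be a weak solution of $\partial_tw=\Div(a|\nabla w|^{p-2}\nabla w)$ in
$Q_2$, where for some $\Lambda>1$
\[
 |w|\le\Lambda,\qquad \Lambda^{-1}\le a\le\Lambda,\qquad
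 |a(x,t)-a(y,t)|\le\Lambda|x-y|^\eta.
\]
Then $|\nabla w|\le C$ and $|\nabla w(z)-\nabla w(\zeta)|\le Cd(z,\zeta)^\beta$
in $Q_1$, where $C$ and $\beta\in(0,1)$ depend only on $N,p,\Lambda,\eta$.
\end{proposition}

The statement in \cite{Schauder} carries a parameter $\lambda$, which is bounded
above in terms of $\osc w$. It gives $|\nabla w|\le C\lambda$ and
\[
 |\nabla w(z)-\nabla w(\zeta)|\le C\lambda
 \Big[\max\{\lambda,\lambda^{-1}\}^{\frac{|p-2|}2}
 \big(|x-y|+|t-s|^{\frac12}\big)\Big]^{\alpha_o}.
\]
By the first bound we may decrease $\alpha_o$ until $\alpha_o|p-2|\le2$. This
yields the form above with $\beta=\alpha_o/2$. We use it only through the
following known consequence; cf.~\cite[Theorem~6.8]{Schauder}.

\begin{lemma}\label{lem:positive}
There are $C$ and $\alpha\in(0,1)$, depending only on $N$ and $p$, such that
every solution $U$ in $Q_4$ with $\frac12\le U\le2$ is differentiable in $x$
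throughout $Q_1$, with
\[
 |\nabla U(z)|\le C,\qquad
 |\nabla U(z)-\nabla U(\zeta)|\le Cd(z,\zeta)^\alpha
 \quad\text{for }z,\zeta\in Q_1.
\]
\end{lemma}

\begin{proof}
For $w:=U^{p-1}$ we have $\nabla U=b\nabla w$, where $b:=U^{2-p}/(p-1)$. Thus
$w$ solves the equation of Proposition~\ref{prop:schauder} with $a=b^{p-1}$. The
functions $a$ and $b$ lie between positive constants, and they are
$\eta$-H\"older continuous in $Q_2$ by Proposition~\ref{prop:holder}, with bounds
depending only on $N$ and $p$. Hence the weak gradient $\nabla U$ satisfies both
estimates with $\alpha:=\min\{\eta,\beta\}$. As $U$ and $\nabla U$ are continuous
in $Q_1$, the latter is the classical gradient at every time.
\end{proof}

\section{A Harnack inequality with remainder}\label{sec:harnack}

We first prove \eqref{eq:idea} at unit scale.

\begin{lemma}\label{lem:harnack}
For each $\eps\in(0,1)$ there is $C_\eps=C_\eps(N,p,\eps)$ such that every
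bounded solution in $Q_4$ satisfies
\[
 \sup_{Q_1}u\le C_\eps u(0,0)+\eps\sup_{Q_4}u.
\]
\end{lemma}

\begin{proof}
We may assume that $\sup_{Q_4}u=1$ and that $u(y,s)>\eps$ at some point
$(y,s)\in Q_1$. It then suffices to bound $u(0,0)$ from below in terms of
$N,p,\eps$.

Define $\delta\in(0,1)$ by $H\delta^\eta=\eps/2$, and let
$\tau:=\delta^p-s\in[\delta^p,2)$. The set $B_\delta(y)\times\{-\tau\}$ lies in
$Q_2$, within distance $2\delta$ of $(y,s)$. By Proposition~\ref{prop:holder},
\begin{equation}\label{eq:seed}
 u(\cdot,-\tau)\ge\tfrac12\eps\quad\text{in }B_\delta(y).
\end{equation}
We carry this bound to the origin in $n$ equal steps. Set
\[
 r:=\Big(\frac\tau{\theta n}\Big)^{\frac1p},\qquad
 (y_j,s_j):=\Big(1-\frac jn\Big)(y,-\tau),\quad j=0,\dots,n.
\]
Since $p>1$ and $\delta^p\le\tau<2$, we can fix $n$, depending only on
$N,p,\eps$, so large that
\[
 \frac1n\le r\le\frac\delta{8\sqrt N}.
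\]
Then $s_{j+1}=s_j+\theta r^p$, and
\[
 K_r(y_{j+1})\subset K_{2r}(y_j),\qquad
 K_{8r}(y_j)\subset B_\delta(y_j)\subset B_2.
\]
Starting from \eqref{eq:seed}, Proposition~\ref{prop:expansion} gives inductively
$u(\cdot,s_j)\ge\frac12\eps\kappa^j$ in $K_r(y_j)$. In particular
$u(0,0)\ge\frac12\eps\kappa^n$, and the lemma holds with
$C_\eps:=2/(\eps\kappa^n)$.
\end{proof}

Iterating the lemma, we find a large cylinder on which $u$ is comparable to its
value at the vertex.

\begin{proposition}\label{prop:growth}
For each $k>1$ there are $A>1$ and $c\in(0,\frac18]$, depending only on $N,p,k$,
such that the following holds for every solution $u$ in $Q_2$ with $0\le u\le1$
and every $z\in Q_1$.
\begin{enumerate}
\item[(i)] If $\zeta\in Q_2$ is not later than $z$, then
$u(\zeta)\le A\big(u(z)+d(z,\zeta)^k\big)$.
\item[(ii)] If $u(z)>0$ and $\rho:=c\,u(z)^{1/k}$, then
$\frac12u(z)\le u\le2u(z)$ in $Q_{4\rho}(z)$.
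\end{enumerate}
\end{proposition}

\begin{proof}
For $j\ge0$, let $M_j$ be the supremum of $u$ over $Q_{4^{-j}}(z)\subset Q_2$. By
\eqref{eq:scaling} and Lemma~\ref{lem:harnack} with $\eps=4^{-k}$,
\[
 M_{j+1}\le C_\eps u(z)+4^{-k}M_j.
\]
Since $M_0\le1$, induction gives $M_j\le2C_\eps u(z)+4^{-jk}$. For $r\in(0,1]$,
choose $j$ with $4^{-j-1}<r\le4^{-j}$. With $A:=\max\{2C_\eps,4^k\}$ we obtain
\begin{equation}\label{eq:growth}
 \sup_{Q_r(z)}u\le A\big(u(z)+r^k\big).
\end{equation}
If $d(z,\zeta)<1$, then (i) follows by letting $r\downarrow d(z,\zeta)$.
Otherwise it follows from $u\le1$.

For (ii), take $r:=u(z)^{1/k}\le1$, so that $u\le2Au(z)$ in $Q_r(z)$ by
\eqref{eq:growth}. The points of $Q_{4\rho}(z)\subset Q_{r/2}(z)$ are within
distance $8cr$ of $z$. Hence Proposition~\ref{prop:holder} gives
\[
 |u-u(z)|\le2AH(16c)^\eta u(z)\quad\text{in }Q_{4\rho}(z).
\]
It remains to choose $c$ so small that $2AH(16c)^\eta\le\frac12$.
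\end{proof}

\section{Proof of Theorem~\ref{thm:Lipschitz}}\label{sec:lipschitz}

We prove the stronger, weighted bound of \cite[Theorem~6.3]{source}. The two main
theorems need only the case $k=2$.

\begin{theorem}\label{thm:weighted}
Let $k>1$, and let $u$ be a solution in $Q_{2R}(z_o)$ with $0\le u\le M$. Then
$u$ is differentiable in $x$ at every point of $Q_R(z_o)$, and there
\[
 |\nabla u|\le\frac{C(N,p,k)}R\,M^{\frac1k}u^{1-\frac1k}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:scaling} we may assume that $z_o=0$ and $R=M=1$. Let
$z=(x,t)\in Q_1$. If $u(z)=0$, then Proposition~\ref{prop:growth}\,(i) gives
$0\le u(y,t)\le A|y-x|^k$. Thus $\nabla u(z)$ exists and equals zero.

If $u(z)>0$, let $\rho:=c\,u(z)^{1/k}$. By Proposition~\ref{prop:growth}\,(ii),
Lemma~\ref{lem:positive} applies to
\begin{equation}\label{eq:U}
 U(y,s):=\frac{u(x+\rho y,t+\rho^ps)}{u(z)},\qquad(y,s)\in Q_4.
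\end{equation}
Thus $\nabla u(z)$ exists, and
$|\nabla u(z)|\le Cu(z)/\rho=Cc^{-1}u(z)^{1-1/k}$.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:Lipschitz}}]
Apply Theorem~\ref{thm:weighted} with $k=2$ and
$M=\|u\|_{L^\infty(Q_{2R}(z_o))}$. The classical gradient is bounded by $CM/R$ in
$Q_R(z_o)$. So $u$ is Lipschitz continuous in $x$ there, and its weak gradient
obeys the same bound.
\end{proof}

\section{\texorpdfstring{$C^{1,\alpha}$}{C1alpha}-estimates}\label{sec:holder}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:holder}}]
Every point of $\Omega_T$ is the vertex of a cylinder
$Q_{2R}(z_o)\Subset\Omega_T$. Hence Theorem~\ref{thm:weighted} shows that
$\nabla u$ exists everywhere and vanishes on $\{u=0\}$.

For the estimate we may again assume that $z_o=0$, $R=1$, and $0\le u\le1$ in
$Q_2$. We take $k=2$ and the exponent $\alpha$ of Lemma~\ref{lem:positive}. Label
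two points $z,\zeta\in Q_1$ so that $\zeta$ is not later than $z$, and set
\[
 \delta:=d(z,\zeta)\le3,\qquad\rho:=c\sqrt{u(z)}\le1.
\]
If $\delta<\rho$, then $u(z)>0$ and $\zeta\in Q_\rho(z)$. Applying
Lemma~\ref{lem:positive} to the function \eqref{eq:U}, we find
\[
 |\nabla u(z)-\nabla u(\zeta)|
 \le C\frac{u(z)}\rho\Big(\frac\delta\rho\Big)^\alpha
 =Cc^{-2}\rho^{1-\alpha}\delta^\alpha\le Cc^{-2}\delta^\alpha.
\]
If $\delta\ge\rho$, then $u(z)\le c^{-2}\delta^2$, and
Proposition~\ref{prop:growth}\,(i) gives $u(\zeta)\le A(c^{-2}+1)\delta^2$. By
Theorem~\ref{thm:weighted},
\[
 |\nabla u(z)-\nabla u(\zeta)|
 \le C\big(\sqrt{u(z)}+\sqrt{u(\zeta)}\,\big)\le C\delta\le3C\delta^\alpha.
\]
All constants depend only on $N$ and $p$, so the theorem is proved.
\end{proof}

\begin{remark}\upshape
The exponent $\alpha$ is the one for solutions with values in $[\frac12,2]$, so
nothing is lost at the zero set. Moreover, Propositions~\ref{prop:holder}
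and~\ref{prop:expansion} are proved in \cite{BDL,memoir} for measurable
coefficients. For $R\le1$ the same proof therefore covers
$\partial_tu^{p-1}=\Div(a(x,t)|\nabla u|^{p-2}\nabla u)$, where $a$ is
measurable, lies between positive constants, and is H\"older continuous in $x$
uniformly in $t$. In that case $C$ and $\alpha$ also depend on these bounds
for~$a$.
\end{remark}

\appendix
\section{Theorem~\ref{thm:Lipschitz} without Schauder theory}\label{app}

For Theorem~\ref{thm:Lipschitz}, Lemma~\ref{lem:positive} can be replaced by the
lemma below. The proof of Theorem~\ref{thm:weighted} then shows that
$\limsup_{y\to x}|u(y,t)-u(x,t)|/|y-x|\le C$ at every point of $Q_1$, so that
$u(\cdot,t)$ is $C$-Lipschitz in $B_1$.

\begin{lemma}\label{lem:IL}
Every solution $U$ in $Q_4$ with $\frac12\le U\le2$ is Lipschitz continuous in
$x$ on $Q_1$, with a constant depending only on $N$ and $p$.
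\end{lemma}

Lipschitz continuity of positive solutions is due to \cite{LPS}. As there, we use
the method of Ishii and Lions~\cite{IL}. We shorten it by means of
Proposition~\ref{prop:holder} and the logarithmic substitution used in \cite{BM}.
Two standard tools are needed.
\begin{itemize}
\item \emph{Comparison} \cite[Corollary~1]{LL}. If a weak subsolution and a weak
supersolution of \eqref{PDE} are continuous and positive on a closed cylinder,
and the first lies below the second on the parabolic boundary, then it does so
throughout.
\item \emph{Theorem on sums} \cite[Theorem~3.2]{CIL}. Let $w$ be continuous, and
let $w(z)-w(\zeta)-\phi(z,\zeta)$ have an interior local maximum near which
$\phi$ is $C^2$. At that point, for each $\delta>0$, there are symmetric matrices
$\tilde X,\tilde Y$ with $(D_z\phi,\tilde X)\in\bar J^{2,+}w(z)$,
$(-D_\zeta\phi,\tilde Y)\in\bar J^{2,-}w(\zeta)$, and
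$\operatorname{diag}(\tilde X,-\tilde Y)\le D^2\phi+\delta(D^2\phi)^2$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:IL}]
\textbf{Step 1: The equation for $w:=\log U$.}
For $\xi\ne0$, let $\sigma(\xi)$ be the positive square root of the matrix
$\frac{|\xi|^{p-2}}{p-1}\big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\big)$, and set
$F(\xi,X):=\tr(\sigma(\xi)X\sigma(\xi))+|\xi|^p$. For smooth $\varphi$ with
$\nabla\varphi\ne0$,
\[
 \partial_t(e^\varphi)^{p-1}-\Delta_pe^\varphi
 =(p-1)e^{(p-1)\varphi}
 \big[\partial_t\varphi-F(\nabla\varphi,\nabla^2\varphi)\big].
\]
Suppose that $w-\varphi$ has a strict interior local maximum at a point where
$\nabla\varphi\ne0$. Then the bracket is nonpositive there. Otherwise a suitable
multiple of $e^\varphi$ would be a supersolution on a small cylinder around the
point, above $U$ on the boundary and below $U$ at the center, contrary to
comparison. Minima are treated in the same way. Thus
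$\partial_tw=F(\nabla w,\nabla^2w)$ holds in the viscosity sense for all jets
with nonzero spatial gradient and, by continuity of $F$, for all such limiting
jets.

\smallskip\noindent\textbf{Step 2: Doubling the variables.}
Let $\omega(r):=2r-\frac{r^{1+\eta}}{2(1+\eta)}$. On $(0,2]$ we have
$1\le\omega'\le2$ and $\omega''(r)=-\frac\eta2r^{\eta-1}$. After moving an
arbitrary point of $Q_1$ to the origin, it suffices to show that
\[
 w(0,0)-w(y,0)\le L\omega(|y|)\quad\text{for }y\in B_1,
\]
with some $L=L(N,p)\ge20$. Suppose this fails, and set
\[
 \phi:=L\omega(|x-y|)+2|x|^2+2|t|+\frac\eps{|t|}+j(t-s)^2.
\]
For a small fixed $\eps>0$, the maximum of $w(x,t)-w(y,s)-\phi$ over
$(x,t),(y,s)\in\overline{Q_1}$, $t<0$, exceeds a positive number independent of
$j$. At a maximum point, $|t-s|\to0$ as $j\to\infty$. Write $r:=|x-y|$. For large
$j$, Proposition~\ref{prop:holder} therefore gives
\begin{equation}\label{eq:max}
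 Lr+2|x|^2+2|t|+\frac\eps{|t|}<w(x,t)-w(y,t)\le\min\{\log4,\,4Hr^\eta\}.
\end{equation}
Hence $0<r<2/L$, $|x|<\frac9{10}$, and $\frac\eps2<|t|<\frac9{10}$. So we can fix
$j$ such that the maximum point is interior. Let
\[
 e:=\frac{x-y}r,\qquad\xi:=L\omega'(r)e,\qquad
 Z:=L\omega''(r)\,e\otimes e+\frac{L\omega'(r)}r(I-e\otimes e).
\]
Apply the theorem on sums with $\delta(D^2\phi)^2\le I$, and let $X,Y$ be the
spatial blocks of $\tilde X,\tilde Y$. Then
\begin{equation}\label{eq:matrix}
 Xa\cdot a-Yb\cdot b\le Z(a-b)\cdot(a-b)+5(|a|^2+|b|^2)
 \quad\text{for }a,b\in\R^N.
\end{equation}
Since $\partial_t\phi+\partial_s\phi\ge-2$ and $|\xi|\ge L>4|x|$, Step~1 gives
\begin{equation}\label{eq:visc}
 -2\le F(\xi+4x,X)-F(\xi,Y).
\end{equation}

\smallskip\noindent\textbf{Step 3: The contradiction.}
Set $\mu:=|\xi|^{\frac{p-2}2}$ and $E:=\sigma(\xi+4x)-\sigma(\xi)$, and note that
$\sigma(\xi)e=\mu e$. As $\sigma$ is smooth and homogeneous of degree
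$\frac{p-2}2$, we have $|E|\le C\mu|x|/L\le\mu$ for large $L$. Complete $e_1:=e$
to an orthonormal basis, and put
\[
 a_i:=\sigma(\xi+4x)e_i,\qquad b_1:=-\sigma(\xi)e_1,\qquad
 b_i:=\sigma(\xi)e_i\quad(i\ge2).
\]
Then $a_1-b_1=2\mu e+Ee$, and $a_i-b_i=Ee_i$ for $i\ge2$. Summing
\eqref{eq:matrix} over these pairs and using $\omega''<0$, we obtain
\[
 F(\xi+4x,X)-F(\xi,Y)
 \le L\omega''(r)\mu^2+\frac{2L}r|E|^2+C\mu^2+C|\xi|^{p-1}.
\]
Insert this into \eqref{eq:visc} and divide by $L\mu^2$. Since
$1\le|\xi|^{p-1}\le2L\mu^2$, and $|x|^2\le2Hr^\eta$ by \eqref{eq:max}, we arrive
at
\[
 \Big(\frac\eta2-\frac C{L^2}\Big)r^{\eta-1}\le C,\qquad C=C(N,p).
\]
As $r<2/L$ and $\eta<1$, this is impossible if $L=L(N,p)$ is large enough.
\end{proof}

{\small\noindent\textbf{AI disclosure.} This note was written by an AI system.}

\end{document}
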